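\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathrm M}
\newcommand{\ii}{\textup{i}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Zero modes and the residue theorem]
{Zero modes of the elliptic Fourier transformation \\ and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Derkachov and Spiridonov on
finite-dimensional representations of the elliptic modular double.
For the spins $g=n\eta+m\tau/2$ and $g=1/2+n\eta+m\tau/2$, the intertwining
operator $\M(g)$ sends a product of two theta functions to a product of two
sums of residues of elliptic functions, and each sum is zero. No contiguous
relations, inversion relation, or summation formulas are used. In a separate
section, we show that these products span all even holomorphic zero modes.
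\end{abstract}

\maketitle

\tableofcontents

\section{The elliptic modular double and theta functions}

Faddeev's modular double \cite{fad} joins two copies of $U_q(sl_2)$ acting on
the same functions. Its elliptic counterpart, due to Spiridonov \cite{AA2008},
joins two Sklyanin algebras \cite{skl1,skl2}. It depends on two points $\tau$
and $\eta$ of the upper half-plane, and its realization by difference operators
involves one more parameter, the spin $g$. We work with $1$-periodic functions
of $z$ or $x$ and regard them as functions of $Z$ or $X$, where
$$
Z=e^{2\pi\ii z},\quad X=e^{2\pi\ii x},\quad p=e^{2\pi\ii\tau},\quad
q^{1/2}=e^{2\pi\ii\eta},\quad t=e^{-2\pi\ii g}.
$$
Throughout, $1,2\eta,\tau$ are incommensurate, so that the elements of the group
$\Lambda=\{q^kp^l:k,l\in\Z\}$ are distinct for distinct pairs $(k,l)$.

In the conventions of \cite{DS2}, the first algebra is generated by
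\begin{equation}\label{S}
[\mathbf S^af](Z)=s_a(Z)f(q^{1/2}Z)+s_a(Z^{-1})f(q^{-1/2}Z),\qquad a=0,1,2,3,
\end{equation}
$$
s_a(Z)=\ii^{\delta_{a,2}}e^{-\pi\ii\eta}\,\theta_{a+1}(\eta|\tau)\,
\frac{\theta_{a+1}(2z-g+\eta|\tau)}{Z\,\theta_1(2z|\tau)}.
$$
The exchange $2\eta\leftrightarrow\tau$ at fixed $g$ gives the generators
$\tilde{\mathbf S}^a$ of the second algebra. Each Jacobi theta function
$\theta_j(u|\tau)$ has period $2$ and acquires the factor $e^{-4\pi\ii(u+\tau)}$
under $u\to u+2\tau$. Hence all four coefficients obey the same law,
\begin{equation}\label{sa}
s_a(pZ)=(pqt^2)^{-1}s_a(Z).
\end{equation}

We call a meromorphic function on $\C^*$ even or odd if $F(X^{-1})=\pm F(X)$,
and we say that it has \emph{$p$-degree} $N$ if
$$
F(pX)=(pX^2)^{-N}F(X).
$$
Degrees add under multiplication and are preserved by the substitution
$X\to X^{-1}$. Functions of $p$-degree zero are called $p$-elliptic. The function
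$\theta(u;p)=\prod_{k\ge0}(1-up^k)(1-u^{-1}p^{k+1})$ has simple zeros on $p^\Z$
and satisfies $\theta(pu;p)=\theta(u^{-1};p)=-u^{-1}\theta(u;p)$. Therefore
$\theta(bX^{\pm1};p)$ is even of $p$-degree $1$; here and below, double signs in
the argument of $\theta$ or $\Gamma$ mean the product over all choices of signs.
Likewise,
$$
\Delta_p(X):=X^{-1}\theta(X^2;p),
$$
which is a constant multiple of $\theta_1(2x|\tau)$, is odd of $p$-degree $2$.

Let $\mathcal H$ be the space of even holomorphic functions on $\C^*$, and let
$\Theta_N(p)\subset\mathcal H$ consist of those of $p$-degree $N$. These are the
even theta functions of order $2N$. Division by $\theta_1(x|\tau)^{2N}$ identifies
them with the polynomials of degree at most $N$ in the Weierstrass function
$\wp(x)$. So $\dim\Theta_N(p)=N+1$, and the monomials of degree $N$ in any basis
of $\Theta_1(p)$, such as $\theta_3(x|\frac\tau2),\theta_4(x|\frac\tau2)$, form a
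basis. For integers $n,m>0$, we put
$$
V=\operatorname{span}\{FG:\ F\in\Theta_{n-1}(p),\ G\in\Theta_{m-1}(q)\}.
$$
This space is spanned by the $nm$ functions used in \cite{DS2},
\begin{equation}\label{basis}
\theta_3(z|\tfrac\tau2)^k\,\theta_4(z|\tfrac\tau2)^{n-1-k}\,
\theta_3(z|\eta)^l\,\theta_4(z|\eta)^{m-1-l},\qquad 0\le k<n,\quad 0\le l<m.
\end{equation}

\section{The intertwining operator and its zero modes}

The elliptic gamma function
$$
\Gamma(u)=\prod_{k,l\ge0}\frac{1-u^{-1}q^{k+1}p^{l+1}}{1-uq^kp^l}
$$
has simple poles at $u=q^{-k}p^{-l}$, $k,l\ge0$, and satisfies
\begin{equation}\label{gamma}
\Gamma(qu)=\theta(u;p)\Gamma(u),\qquad \Gamma(pu)=\theta(u;q)\Gamma(u),\qquad
\Gamma(u)\Gamma(pq/u)=1.
\end{equation}
The elliptic Fourier transformation of \cite{bailey} is
$\M(g)=\Gamma(t^2)^{-1}\M_{ren}(g)$, where
\begin{equation}\label{M}
[\M_{ren}(g)f](Z)=\frac{\kappa}{4\pi\ii}\int_\T I_t(X)\frac{dX}{X},\qquad
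I_t(X)=\frac{\Gamma(tZ^{\pm1}X^{\pm1})}{\Gamma(X^{\pm2})}f(X),
\end{equation}
$\kappa=\prod_{k\ge1}(1-p^k)(1-q^k)$, and $\T$ is the unit circle. This formula
applies for $|tZ^{\pm1}|<1$, and elsewhere the operators are defined by analytic
continuation in $t$ and $Z$. The odd part of $f$ does not contribute to the
integral, so we take $f\in\mathcal H$. The operator $\M(g)$ intertwines the
realizations with spins $g$ and $-g$ \cite{DS}. This explains the interest in its
zero modes, but we do not use it. Our aim is the following result of Derkachov
and Spiridonov \cite{DS2}.

\medskip
\noindent\textbf{Theorem.} \emph{Let $g=n\eta+m\frac\tau2$ or
$g=\frac12+n\eta+m\frac\tau2$ with integers $n,m>0$. Then}
\begin{enumerate}
\item[(i)] \emph{$\M(g)$ annihilates $V$;}
\item[(ii)] \emph{$V$ is invariant under all the generators $\mathbf S^a$ and
$\tilde{\mathbf S}^a$ of spin $g$;}
\item[(iii)] \emph{$\dim V=nm$, and
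$V=\operatorname{Ker}\M(g)\cap\operatorname{Im}\M_{ren}(-g)$.}
\end{enumerate}
\medskip

For one Sklyanin algebra and $g=n\eta$, the invariant space was found by Sklyanin
\cite{skl2} and the intertwiner by Zabrodin \cite{Z}. For the double, the integral
was reduced by residue calculus to a product of two explicit elliptic
hypergeometric sums in \cite[Sec.~8]{DS}, where the space $V$ was partially
described. The proof of (i) in \cite{DS2} derives contiguous relations from theta
function addition formulas, writes $\M(g)$ as a product of $n+m$ first-order
difference operators, and then rearranges this product. A quicker route,
indicated formally in \cite[Sec.~8]{DS2}, is to take a limit of the inversion
relation $\M(g)\M(-g)=1$. It yields the generating function of zero modes used in
\cite[Sec.~4.3]{CDS}, but it rests on the inversion theorem of \cite{SW}, and the
limit needs justification. Rains and Ruijsenaars \cite{RR} obtained invariant
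spaces of theta functions from kernel identities for the generators.

We start, as in \cite{DS}, from the pinching of the contour (see also \cite{GRR}
for this way of producing difference operators). The simplification is that we
do not evaluate the residues. We recognize them as residues of elliptic
functions, whose sum is known in advance.

From now on, $g$ is as in the theorem. The two lattices need not be
distinguished, since we use only the equality
\begin{equation}\label{lat}
t^2q^np^m=1.
\end{equation}
One consequence of \eqref{gamma} will serve three times. If $N,N'\ge0$ are
integers and $\sigma^2=q^{1-N}p^{1-N'}$, then
\begin{equation}\label{prod}
\frac1{\Gamma(\sigma Y^{\pm1})}=\frac{\Gamma(q^Np^{N'}\sigma Y)}{\Gamma(\sigma Y)}
=\prod_{k=0}^{N-1}\theta(q^kp^{N'}\sigma Y;p)\prod_{l=0}^{N'-1}\theta(p^l\sigma Y;q).
\end{equation}
In particular, $\sigma=N=N'=1$ gives $1/\Gamma(X^{\pm2})=-\Delta_p(X)\Delta_q(X)$.

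\section{The intertwining operator as a sum over double poles}

We write $\res_bH$ for the residue of the form $H(X)\,dX/X$ at $X=b$. At a simple
pole, it equals $\lim_{X\to b}(1-b/X)H(X)$. Since inversion changes the sign of
$dX/X$, the residues at $b$ and $b^{-1}$ are opposite for even $H$ and equal for
odd $H$. We fix $Z$ with $Z^2\notin\Lambda$ and put
$$
w=tZ,\qquad X_{kl}=wq^kp^l,\qquad 0\le k\le n,\quad 0\le l\le m.
$$

Let $t'\ne t$ be close to $t$, with corresponding spin $g'$. The continuation of
\eqref{M} to $t'$ is the integral over a contour that has the poles
$t'Z^{\pm1}q^kp^l$, $k,l\ge0$, inside and their reciprocals outside. By
\eqref{lat}, inner and outer poles collide as $t'\to t$ precisely at the points
$X_{kl}$ and $X_{kl}^{-1}$. We move the contour across the poles $t'Zq^kp^l$ with
$k\le n$, $l\le m$ and across their reciprocals. The new contour $C$ is not
pinched and can be kept fixed. Reciprocal poles are crossed in opposite
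directions and have opposite residues, so
\begin{equation}\label{cross}
[\M(g')f](Z)=\frac{\kappa}{\Gamma(t'^2)}\Bigl(\frac1{4\pi\ii}\int_CI_{t'}\frac{dX}X
+\sum_{k=0}^n\sum_{l=0}^m\res_{t'Zq^kp^l}I_{t'}\Bigr).
\end{equation}
As $t'\to t$, the integral stays bounded and $1/\Gamma(t'^2)\to0$. Only the sum
survives.

Near $X_{kl}$, we have $I_{t'}(X)=\Gamma(t'Z/X)\,\Gamma(t'X/Z)\,R_{t'}(X)$, where
$R_{t'}(X)$ is holomorphic in both variables. In terms of the nonzero constants
$\rho_{kl}=\lim_{u\to1}(1-u)\Gamma(uq^{-k}p^{-l})$,
$$
\frac{\res_{t'Zq^kp^l}I_{t'}}{\Gamma(t'^2)}
=\rho_{kl}\,\frac{\Gamma(t'^2q^kp^l)}{\Gamma(t'^2)}\,R_{t'}(t'Zq^kp^l)
\ \longrightarrow\ \frac{\rho_{kl}\,\rho_{n-k,m-l}\,R_t(X_{kl})}{\rho_{nm}}.
$$
The last numerator is also the limit of $(1-X_{kl}/X)(1-X/X_{kl})I_t(X)$ as
$X\to X_{kl}$. Hence, with $c=\kappa/\rho_{nm}$,
\begin{equation}\label{double}
[\M(g)f](Z)=-c\sum_{k=0}^n\sum_{l=0}^m\ \lim_{X\to X_{kl}}(1-X_{kl}/X)^2I_t(X).
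\end{equation}

We now apply \eqref{prod} with $\sigma=t$, $N=n+1$, $N'=m+1$ to $Y=ZX$ and to
$Y=Z/X$. The result is
\begin{equation}\label{split}
I_t=-\frac{\Delta_p}{P}\cdot\frac{\Delta_q}{Q}\cdot f,
\end{equation}
where
$$
P(X)=\prod_{k=0}^n\theta(q^kp^{m+1}wX^{\pm1};p),\qquad
Q(X)=\prod_{l=0}^m\theta(p^lwX^{\pm1};q).
$$
Here $P\in\Theta_{n+1}(p)$. Modulo $p^\Z$, its zeros are the points
$(wq^k)^{\pm1}$, $0\le k\le n$, which are distinct, so these zeros are simple.
Similarly, $Q\in\Theta_{m+1}(q)$ has simple zeros at $(wp^l)^{\pm1}$ modulo
$q^\Z$. Each $X_{kl}$ is thus a simple zero of both $P$ and $Q$, and
\eqref{double} becomes
\begin{equation}\label{main}
[\M(g)f](Z)=c\sum_{k=0}^n\sum_{l=0}^m
\Bigl(\res_{X_{kl}}\frac{\Delta_p}{P}\Bigr)
\Bigl(\res_{X_{kl}}\frac{\Delta_q}{Q}\Bigr)f(X_{kl}).
\end{equation}
This expresses $\M(g)$ as a difference operator with coefficients meromorphic in
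$Z$. The coefficients are determined by the action on $\mathcal H$, because even
Laurent polynomials take arbitrary values at the points $X_{kl}$. So \eqref{main}
is the same difference operator as in \cite{DS2}.

\section{An invariant space of zero modes}

Let $f=FG$ with $F\in\Theta_{n-1}(p)$ and $G\in\Theta_{m-1}(q)$, and put
$$
A=\frac{\Delta_pF}{P},\qquad B=\frac{\Delta_qG}{Q}.
$$
The $p$-degree of $A$ is $2+(n-1)-(n+1)=0$. Thus $A$ is $p$-elliptic, and its
residue at $X_{kl}=wq^kp^l$ does not depend on $l$. In the same way, the residue
of $B$ does not depend on $k$. Formula \eqref{main} therefore factorizes:
\begin{equation}\label{fact}
[\M(g)FG](Z)=c\,\Bigl(\sum_{k=0}^n\res_{wq^k}A\Bigr)
\Bigl(\sum_{l=0}^m\res_{wp^l}B\Bigr).
\end{equation}
The poles of $A$ on the torus $\C^*/p^\Z$ lie among the points $(wq^k)^{\pm1}$.
Since $A$ is odd, its residues at reciprocal points are equal. The first factor
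in \eqref{fact} is then half the sum of all residues of an elliptic function, and
\begin{equation}\label{zero}
\sum_{k=0}^n\res_{wq^k}\frac{\Delta_pF}{P}=0,\qquad F\in\Theta_{n-1}(p).
\end{equation}
This proves (i). Summing the residues of an elliptic function is of course a
classical source of theta function identities; see, e.g., \cite{ros:lect}.

The second factor in \eqref{fact} vanishes for the same reason. A multiplier of
$FG$ with period $2\eta$ or $\tau$ alters only one of the two sums, so we also
recover the further zero modes of the difference operator noted in \cite{DS2}.

We turn to the invariance. We use the familiar test of quasiperiodicity and
absence of poles (cf.\ \cite{skl2,DS2}), which \eqref{sa} allows us to apply to all
$a$, $n$, and $m$ at once. Because $G$ has $q$-degree $m-1$, we can define
$$
G^*(Z):=Z^{m-1}G(q^{1/2}Z)=Z^{1-m}G(q^{-1/2}Z).
$$
Comparing the two expressions gives $G^*(Z^{-1})=G^*(Z)$ and
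$G^*(qZ)=(qZ^2)^{1-m}G^*(Z)$, so $G^*\in\Theta_{m-1}(q)$. By \eqref{S},
$$
\mathbf S^a(FG)=F^*G^*,\qquad F^*(Z)=h(Z)+h(Z^{-1}),\qquad
h(Z)=Z^{1-m}s_a(Z)F(q^{1/2}Z).
$$
From \eqref{sa} and \eqref{lat}, we find
$$
\frac{h(pZ)}{h(Z)}=p^{1-m}\cdot q^{n-1}p^{m-1}\cdot(pqZ^2)^{1-n}=(pZ^2)^{1-n}.
$$
Hence $F^*$ is even of $p$-degree $n-1$, and $H=\Delta_pF^*$ is odd, holomorphic,
and of $p$-degree $n+1$. Modulo $p^\Z$, the zeros of $\Delta_p$ are the four
points with $Z^2=1$ or $pZ^2=1$, and they are simple. At each of them,
$H(Z^{-1})=H(Z)$: in the second case, $Z^{-1}=pZ$ and the quasiperiodicity factor
is $1$. Being odd, $H$ vanishes at these points. So $F^*$ has no poles,
$F^*\in\Theta_{n-1}(p)$, and $\mathbf S^aV\subset V$. The exchange
$(2\eta,n)\leftrightarrow(\tau,m)$ preserves $g$ and $V$ and turns $\mathbf S^a$
into $\tilde{\mathbf S}^a$. This proves (ii).

\section{The image of the renormalized operator on the dual lattice}

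The operator $\M_{ren}(-g)$ involves the function
$$
K(Z,X)=\Gamma(t^{-1}Z^{\pm1}X^{\pm1})=E(tXZ)\,E(tX/Z),
$$
where $E(tY)=\Gamma(t^{-1}Y^{\pm1})=1/\Gamma(pqtY^{\pm1})$. Formula \eqref{prod}
with $\sigma=pqt$, $N=n-1$, $N'=m-1$ gives
$$
E(u)=\prod_{k=1}^{n-1}\theta(q^kp^mu;p)\prod_{l=1}^{m-1}\theta(qp^lu;q).
$$
Thus $K$ is even and holomorphic in each variable, and $K(\cdot,X)\in V$ for
every $X$, as observed in \cite{RR,DS2,CDS}. Since $|t^{-1}|<1$, the operator
$\M_{ren}(-g)$ is an integral over $\T$, and its image lies in $V$.

For the dimension and the opposite inclusion, we evaluate $K$ on a grid. The
device is the usual one for bases made of products of theta functions, such as
those in \cite{ros:elem}. Take $b$ with $b^2\notin\Lambda$ and consider the
$nm\times nm$ matrix
$$
K(bq^kp^l,\,t^{-1}bq^{k'}p^{l'})=E(b^2q^{k+k'}p^{l+l'})\,E(q^{k'-k}p^{l'-l}),
$$
where $0\le k,k'<n$ and $0\le l,l'<m$. The first factor never vanishes. The
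second vanishes if $k'<k$ or $l'<l$, and equals $E(1)\ne0$ on the diagonal. In the
lexicographic order, the matrix is therefore triangular and invertible. So there
are $nm$ linearly independent functions among the $K(\cdot,X)$. As $\dim V\le nm$,
they span $V$, and \eqref{basis} is a basis.

Let $\lambda$ be a linear functional on $V$ that vanishes on the image of
$\M_{ren}(-g)$. Taking $f=X^j+X^{-j}$, $j\ge0$, we see that all Laurent
coefficients of the even holomorphic function
$\lambda(K(\cdot,X))\,\Delta_p(X)\Delta_q(X)$ are zero. Then $\lambda$ vanishes on
every $K(\cdot,X)$, and so $\lambda=0$. We conclude that
$$
\operatorname{Im}\M_{ren}(-g)=V.
$$
Together with (i), this gives (iii). The proof of the theorem is complete.

\section{Completeness of the holomorphic zero modes}

On meromorphic functions, the kernel of \eqref{main} is infinite-dimensional
because of the periodic multipliers, and \cite{DS2} singles out $V$ by the
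intersection in (iii). In this section, which is not needed for the theorem, we
show that holomorphy alone suffices:
\begin{equation}\label{ker}
\{f\in\mathcal H:\ \M(g)f=0\}=V.
\end{equation}
The tool is interpolation; for its link with elliptic divided difference
operators in the case of a single shift, see \cite{SY}.

Keeping $b^2\notin\Lambda$, we put $e_p(X)=\theta(bX^{\pm1};p)$,
$e_q(X)=\theta(bX^{\pm1};q)$, and
$$
\xi(X)=\frac{\theta(X^{\pm1};p)}{e_p(X)},\qquad
\zeta(X)=\frac{\theta(X^{\pm1};q)}{e_q(X)},\qquad
\phi=\frac{f}{e_p^{n-1}e_q^{m-1}}.
$$
The function $\zeta$ is even and $q$-elliptic of order two. So
$\zeta(X)=\zeta(X')$ exactly when $X'\in X^{\pm1}q^\Z$, and $\zeta$ is ramified only
where $X^2\in q^\Z$. The same holds for $\xi$ with $p$ in place of $q$.

By \eqref{main}, $\M(g)f=c\sum_{k,l}\alpha_k\beta_l\,\phi(wq^kp^l)$, where
$\alpha_k$ and $\beta_l$ are the residues in \eqref{fact} for $F=e_p^{n-1}$ and
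$G=e_q^{m-1}$. They are nonzero for generic $w$. Identity \eqref{zero} with
$F=e_p^{n-1}\xi^j$ reads $\sum_k\alpha_k\xi(wq^k)^j=0$ for $0\le j<n$. This
Vandermonde system forces the $\alpha_k$ to be proportional to the weights of the
divided difference
$$
[D\psi](w)=\sum_{k=0}^n\frac{\psi(wq^k)}{\prod_{i\ne k}(\xi(wq^k)-\xi(wq^i))}.
$$
Let $\tilde D$ be defined in the same way with $(\zeta,p,m)$ in place of
$(\xi,q,n)$. Its coefficients are $q$-elliptic and proportional to the $\beta_l$.
The equation $\M(g)f=0$ is therefore equivalent to $D\tilde D\phi=0$.

For meromorphic $\psi$, define $L_0\psi,\dots,L_{n-1}\psi$ by Lagrange
interpolation:
\begin{equation}\label{lagr}
\sum_{j=0}^{n-1}[L_j\psi](w)\,\xi(wq^k)^j=\psi(wq^k),\qquad 0\le k<n.
\end{equation}
Each $L_j$ is a combination of $q$-shifts with $p$-elliptic coefficients, so it
commutes with $\tilde D$. If $D\psi=0$, then \eqref{lagr} also holds for $k=n$. By
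the uniqueness of interpolation, the $L_j\psi$ are then $q$-elliptic,
\eqref{lagr} holds for all $k\in\Z$, and the $L_j\psi$ inherit any symmetry
$\psi(p^s/w)=\psi(w)$ with $s\in\Z$.

Now let $f\in\mathcal H$ be a zero mode. We apply these remarks to
$\psi=\tilde D\phi$, which satisfies $\psi(p^{-m}/w)=\psi(w)$. For a fixed $j$, put
$v=L_j\phi$. Then $\chi:=\tilde Dv=L_j\psi$ is $q$-elliptic, and
\begin{equation}\label{sym}
\chi(q^rp^{-m}/w)=\chi(w),\qquad r\in\Z.
\end{equation}
We claim that $\chi$ is regular at every $w_0\in\C^*$. Since $f$ is holomorphic
and $e_q(qw)/e_q(w)$ is a monomial, the poles of $e_q^{m-1}v$ lie in finitely many
cosets of $p^\Z$. After multiplying $w_0$ by a power of $q$, we may assume that
$w_0p^\Z$ is not one of them.

Suppose first that $w_0^2\notin\Lambda$. The values $\zeta(w_0p^l)$, $0\le l\le m$,
are then distinct. If they are all finite, every term of $\tilde Dv$ is regular at
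$w_0$. If one is infinite, then $v=O(\zeta^{m-1})$ at that node, and every term
tends to zero. In particular, $\chi(b)=0$.

Suppose next that $w_0^2\in q^rp^\Z$ with $r\in\Z$. Then $v$ and $\zeta$ are regular
on $w_0p^\Z$, and the reflection $X\to q^r/X$ preserves both this coset and
$\zeta$. By \eqref{sym}, replacing $v$ with $\frac12(v(X)+v(q^r/X))$ does not change
$\chi$. Distinct points of the coset share a value of $\zeta$ only if the
reflection exchanges them, and $\zeta$ is ramified at a point of the coset only if
the reflection fixes it. Near the nodes, the symmetrized $v$ is therefore of the
form $U(\zeta)$ with $U$ holomorphic. Hermite's formula
$$
\chi(w)=\frac1{2\pi\ii}\oint\frac{U(y)\,dy}{\prod_{l=0}^m(y-\zeta(wp^l))},
$$
with small fixed circles around the distinct values $\zeta(w_0p^l)$, shows that
$\chi$ is regular at $w_0$.

So $\chi$ is an elliptic function with a zero and no poles, and it vanishes. This
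holds for every $j$, whence $\tilde D\phi=0$ by \eqref{lagr}. We now interpolate
with the roles of $p$ and $q$ exchanged and obtain
$\phi=\sum_{j<m}\zeta^j\tilde L_j\phi$ with even $p$-elliptic functions
$\tilde L_j\phi$. The poles of $e_p^{n-1}\tilde L_j\phi$ lie in finitely many cosets
of $q^\Z$, yet they form a set invariant under multiplication by $p$. Hence there
are none, and $e_p^{n-1}\tilde L_j\phi\in\Theta_{n-1}(p)$. Since
$e_q^{m-1}\zeta^j\in\Theta_{m-1}(q)$, we have $f\in V$, which proves \eqref{ker}.

\section{Conclusion}

On the two spin lattices, the integrand of $\M(g)$ applied to a product of theta
functions splits into a $p$-elliptic and a $q$-elliptic factor. This accounts both
for the factorization of the operator and for its zero modes. The invariance of
$V$ follows from the single law \eqref{sa}, and its dimension from the position
of the zeros of $E$. Relation \eqref{ker} adds that $V$ is the whole kernel in
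$\mathcal H$. We have not described the full kernel on meromorphic functions or
the case of commensurate $1,2\eta,\tau$, where the elliptic gamma function can
have multiple poles.

\end{document}
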